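\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\SSS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\gtimes}{\mathbin{\hat\otimes}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\pt}{[\mathrm{pt}]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
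\numberwithin{equation}{section}

\title[The $C^*$-Algebra of a Fredholm Manifold]
{The $C^*$-Algebra of a Fredholm Manifold: Classification and Poincar\'e Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$C^*$-algebra, Fredholm manifold, Hilbert manifold, direct limit, $K$-homology, Poincar\'e duality}

\begin{document}

\begin{abstract}
Let $M$ be a Fredholm manifold with Riemannian metric $g$ and augmented Fredholm filtration $\F$, and let $\A(M,g,\F)$ be the $C^*$-algebra of Dumitra\c scu and Trout. They showed that if $M$ has a $\Spin_q$-structure, then the $K$-theory of this algebra is independent of $\F$ and is Poincar\'e dual to the $K$-homology of $M$. We prove that the algebra itself is independent of the filtration, and even of the Fredholm structure, and that it is a complete invariant: two Hilbert manifolds are diffeomorphic if and only if their algebras are isomorphic. Poincar\'e duality
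\[
K_{j+1}(\A(M))\cong K_j^c(M)
\]
holds for every Hilbert manifold, with no orientation or spin hypothesis. For Mukherjea's topological $K$-theory we show that the exact condition for duality is spin$^c$. Finally, we show that duality fails for the intrinsic algebra of Gong, Wu and Yu, already on infinite-dimensional hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}

An infinite-dimensional Hilbert manifold carries no nonzero continuous function vanishing at infinity, so noncommutative geometry needs a substitute for that function algebra. This paper shows that the substitute proposed by Dumitra\c scu and Trout \cite{DT} has the two properties one most wants of it. It determines, and is determined by, the manifold, and it always satisfies Poincar\'e duality.

We begin with the finite-dimensional picture. A Riemannian manifold $X$ is recovered, as a space, from $C_0(X)$. If $X$ is spin$^c$, its $K$-theory is dual to its compactly supported $K$-homology $K^c_*(X)$. Kasparov \cite{Kas} removes the spin$^c$ hypothesis by using the graded algebra $\CC(X)=C_0(X,\Cliff(TX))$ instead. Let $\SSS$ be $C_0(\R)$, graded by parity, and put
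\[
\A(X)=\SSS\gtimes\CC(X).
\]
Higson, Kasparov and Trout \cite{HKT} formed a direct limit $\A(\E)$ of these algebras over the finite-dimensional subspaces of a separable infinite-dimensional Euclidean space $\E$. Trout \cite{Tr} extended the construction to Euclidean bundles.

For a Fredholm manifold $M$ with metric $g$, Dumitra\c scu and Trout choose an augmented Fredholm filtration $\F=(M_n,U_n)$ and define $\A(M,g,\F)=\varinjlim\A(M_n)$. Their main theorem \cite[Thm 1.1]{DT} says that if $M$ has a $\Spin_q$-structure, then
\begin{equation}\label{eq:DT}
K^{\infty-j}(M,\F)\cong K_{j+1}(\A(M,g,\F))\cong K_j^c(M),\qquad j=0,1.
\end{equation}
Here $K^{\infty-j}(M,\F)=\varinjlim K^{n-j}(M_n)$ is topological $K$-theory in the sense of Mukherjea \cite{Mu2}. As in \cite{DT}, the $K$-theory of a graded $C^*$-algebra always means that of the underlying ungraded algebra.

Later work has avoided filtrations. Gong, Wu and Yu \cite{GWY} attach an intrinsic algebra to a Hilbert--Hadamard space, and prove that its Bott map is injective on $K$-theory when the space is admissible. The $K$-theory of that algebra is left uncomputed there and in \cite{GWWY}. For a class of Hilbert manifolds, Takata \cite{Ta} has recently constructed a homomorphism from geometric $K$-homology to the $K$-theory of a variant of this algebra, and has shown that it is nonzero in certain cases.

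Our first result lifts the independence of choices from the $K$-groups to the algebra. Hilbert manifolds are assumed smooth, connected, separable, metrizable and modeled on $\E$.

\begin{thm}\label{T:main}
Let $M$ and $N$ be Fredholm manifolds, with any Riemannian metrics $g,g'$ and any augmented Fredholm filtrations $\F,\G$. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ and $N$ are diffeomorphic as Hilbert manifolds;
\item[(ii)] $M$ and $N$ are homotopy equivalent;
\item[(iii)] $\A(M,g,\F)\cong\A(N,g',\G)$ as $\Z_2$-graded $C^*$-algebras;
\item[(iv)] $\A(M,g,\F)$ and $\A(N,g',\G)$ are Morita equivalent as ungraded $C^*$-algebras.
\end{itemize}
\end{thm}

The equivalence of (i) and (ii) is the classical theorem of Burghelea--Kuiper, Eells--Elworthy and Moulis \cite{BK,EE,Mo}. It is remarked after \cite[Lemma 4.2]{DT} that the algebra depends on $\F$. Theorem \ref{T:main} shows that its isomorphism class does not. Every Hilbert manifold is diffeomorphic to an open subset of $\E$ \cite{EE}, and so has a Fredholm structure. We may therefore write $\A(M)$ for any Hilbert manifold $M$.

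\begin{thm}\label{T:PD}
For every Hilbert manifold $M$ there are isomorphisms
\[
\Delta_M:K_{j+1}(\A(M))\longrightarrow K_j^c(M),\qquad j=0,1.
\]
For every continuous map $h:M\to N$ there is a graded isomorphism $\Phi$ of $\A(M)$ onto an ideal of $\A(N)$ with $\Delta_N\Phi_*=h_*\Delta_M$. If $h$ is a homotopy equivalence, the ideal can be taken to be all of $\A(N)$.
\end{thm}

So the second isomorphism in \eqref{eq:DT} needs no hypothesis. The first one does. Theorem \ref{T:spinc} shows that $K^{\infty-j}(M,\F)\cong K^c_j(M)$, compatibly with the class of a point, exactly when the filtration is spin$^c$.

The main step is a uniqueness theorem for Thom homomorphisms: in the stable range, two of them that come from homotopic embeddings agree on any given compactly supported ideal, up to an automorphism of the target. We feed this into an intertwining argument in the style of Elliott \cite{El}. The intermediate maps are allowed to have nontrivial normal bundles, which is why the Fredholm structure drops out. The isomorphisms obtained depend on choices, and we do not claim that the diffeomorphism group of $M$ acts on $\A(M)$.

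Finally, one may ask whether the intrinsic algebra of \cite{GWY} would serve equally well. It would not. In Section \ref{S:hyp} we show that for infinite-dimensional real hyperbolic space, which is contractible, its $K_1$-group is $\Z^2$. In particular the Bott map of \cite{GWY} is not always surjective.

\section{Clifford $C^*$-algebras and Tubes}

In this section $X,Y,Y'$ are finite-dimensional, second countable Riemannian manifolds without boundary, not necessarily connected or compact.

We describe $\A(X)$ by sections, as in \cite{GWY}. Let $e$ be an auxiliary unit vector. For $x\in X$ and $t\ge0$ put $V_{x,t}=\R\,te\oplus T_xX$, so that the first summand vanishes when $t=0$. The map $f\mapsto(t\mapsto f(te))$ identifies $\SSS$ with the functions in $C_0([0,\infty),\Cliff(\R e))$ that are scalar at $0$. Hence $f\gtimes s\mapsto f(te)s(x)$ gives
\begin{equation}\label{eq:sections}
\A(X)=\{a\in C_0(X\times[0,\infty),\Cliff(\R e\oplus TX)) : a(x,t)\in\Cliff(V_{x,t})\}.
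\end{equation}
If $W\subset X$ is open, then $\A(W)$ is an ideal of $\A(X)$.

\begin{dfn}
For $L\subset X$ compact and $R>0$, the \emph{block} $\A_{L,R}$ is the closed graded ideal of sections that vanish outside $L\times[0,R]$.
\end{dfn}

The blocks form a directed family with dense union, and countably many of them are cofinal.

\begin{dfn}
A \emph{tube} $\tau=(E,\phi,\theta):X\to Y$ consists of a smooth Euclidean vector bundle $p:E\to X$, a smooth open embedding $\phi:E\to Y$, and a continuous family of isometric isomorphisms
\[
\theta_v:T_{p(v)}X\oplus E_{p(v)}\to T_{\phi(v)}Y,\qquad v\in E.
\]
We require that along the zero section, where $TE=TX\oplus E$, the map $\theta$ be homotopic to $d\phi$ through bundle isomorphisms. The \emph{core} of $\tau$ is the embedding $c_\tau=\phi|_X$, and its \emph{image} is $\phi(E)$.
\end{dfn}

Let $v\in E_x$, $t\ge0$ and $r=(t^2+|v|^2)^{1/2}$. Define a linear isometry $\iota_{v,t}:V_{x,r}\to V_{\phi(v),t}$ by
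\[
re\mapsto te+\theta_v(v),\qquad \xi\mapsto\theta_v(\xi)\quad(\xi\in T_xX).
\]
For $a\in\A(X)$ set
\begin{equation}\label{eq:push}
(\tau_*a)(\phi(v),t)=\Cliff(\iota_{v,t})\bigl(a(x,r)\bigr),
\end{equation}
and let $\tau_*a$ vanish off the image of $\tau$. For $a=f\gtimes s$ the right side is $f(te+\theta_v(v))\,\theta_v(s(x))$, which is continuous and vanishes at infinity on $E\times[0,\infty)$. Thus $\tau_*:\A(X)\to\A(Y)$ is an injective graded $*$-homomorphism. It maps blocks into blocks.

\begin{examples}\label{E:tubes}
(i) Any open embedding $\phi:E\to Y$ can be completed to a tube. Split $TE\cong p^*(TX\oplus E)$ by a metric connection, and let $\theta$ be the isometric factor in the polar decomposition of $d\phi$. When $Y=E$ with the metric given by the splitting, and $\phi=\id$, formula \eqref{eq:push} is the Thom homomorphism $\Psi_p$ of \cite{Tr} and \cite[Thm 2.11]{DT}.

(ii) The trivial bundle, with $\phi$ and $\theta$ the identity, gives the \emph{standard tube} $X\to X\times\R^k$.

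(iii) An open inclusion is a tube with $E$ of rank zero.

(iv) A \emph{move} of $Y$ is a tube $\gamma:Y\to Y$ of rank zero whose core is a diffeomorphism isotopic to the identity. Then $\gamma_*$ is an automorphism of $\A(Y)$.
\end{examples}

The next lemma is a form of the transitivity of Thom maps in \cite{HKT,Tr}. Because $\theta$ is part of the data, it holds exactly and not only up to homotopy.

\begin{lem}\label{L:comp}
Given tubes $\tau:X\to Y$ and $\sigma:Y\to Y'$, there is a tube $\sigma\tau:X\to Y'$ with core $c_\sigma c_\tau$ and with $(\sigma\tau)_*=\sigma_*\tau_*$.
\end{lem}

\begin{proof}
Write $\tau=(E,\phi,\theta)$ and $\sigma=(F,\psi,\eta)$, and put $F_0=c_\tau^*F$. Parallel transport along $s\mapsto\phi(sv)$, for a metric connection on $F$, gives isometries $u_v:(F_0)_{p(v)}\to F_{\phi(v)}$. They depend smoothly on $v$ and are the identity when $v=0$. On $E\oplus F_0$ define
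\begin{equation}\label{eq:comp}
\chi(v,w)=\psi(u_vw),\qquad \zeta_{(v,w)}=\eta_{u_vw}\circ(\theta_v\oplus u_v).
\end{equation}
Then $\chi$ is an open embedding. Along the zero section we have $d\chi=d\psi\circ(d\phi\oplus\id)$, which is homotopic to $\zeta$. So $\sigma\tau=(E\oplus F_0,\chi,\zeta)$ is a tube.

Both $\sigma_*\tau_*a$ and $(\sigma\tau)_*a$ vanish off the image of $\chi$. To evaluate $\sigma_*\tau_*a$ at $(\chi(v,w),t)$, put $r'^2=t^2+|w|^2$ and $r^2=r'^2+|v|^2$. One applies to $a(p(v),r)$ the isometry that is $\zeta$ on $T_{p(v)}X$ and sends
\[
re\mapsto r'e+\theta_v(v)\mapsto te+\zeta_{(v,w)}(v+w).
\]
This is formula \eqref{eq:push} for $\sigma\tau$.
\end{proof}

\begin{dfn}
Let $X'\subset X$ be open and $R>0$. Two tubes $\tau_0,\tau_1:X\to Y$ \emph{agree over} $(X',R)$ if, under some isometric isomorphism $E_0|_{X'}\cong E_1|_{X'}$, we have $\phi_0=\phi_1$ and $\theta_0=\theta_1$ on the open disc bundle of radius $R$ over $X'$.
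\end{dfn}

In that case \eqref{eq:push} gives $\tau_{0*}=\tau_{1*}$ on $\A_{L,R'}$ whenever $L\subset X'$ and $R'<R$.

We use three standard facts of differential topology; see \cite{Wh} and \cite[Chs.~2, 4, 8]{Hi}. Here $P$ is a compact manifold, possibly with boundary.
\begin{itemize}
\item[(D1)] If $\dim Y\ge2\dim P+2$, then every continuous map $P\to Y$ is homotopic to an embedding, and homotopic embeddings are isotopic.
\item[(D2)] Every submanifold has a total tubular neighborhood. If $\phi_i:E_i\to Y$, $i=0,1$, are two of them, then $\phi_0$ is isotopic through open embeddings to $\phi_1\lambda$ for some bundle isomorphism $\lambda$. If the $E_i$ are Euclidean, polar decomposition allows us to take $\lambda$ isometric.
\item[(D3)] An isotopy of embeddings $P\to Y$ is induced by an ambient isotopy of $Y$. So is the restriction to a compact set of an isotopy of open embeddings.
\end{itemize}
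By (D2) and Example \ref{E:tubes}(i), every embedding is the core of a tube.

\begin{prop}[Uniqueness of tubes]\label{P:unique}
Let $\tau_0,\tau_1:X\to Y$ be tubes with homotopic cores, and suppose that $\dim Y\ge2\dim X+2$. For every relatively compact open $X'\subset X$ and every $R>0$, there is a move $\gamma$ of $Y$ such that $\gamma\tau_0$ and $\tau_1$ agree over $(X',R)$.
\end{prop}

\begin{proof}
Choose an open set $X''$ and a compact codimension zero submanifold $P\subset X$ with $\overline{X'}\subset X''\subset\overline{X''}\subset\Int P$. By (D1) and (D3) there is a diffeomorphism $H_1$ of $Y$, isotopic to the identity, with $H_1c_{\tau_0}=c_{\tau_1}$ on $P$. Over $\Int P$, the maps $H_1\phi_0$ and $\phi_1$ are then tubular neighborhoods of the same submanifold. By (D2) and (D3) there are an isometric bundle isomorphism $\lambda$ and a diffeomorphism $H_2$, isotopic to the identity, such that $H_2H_1\phi_0=\phi_1\lambda$ on the closed disc bundle of radius $R+1$ over $\overline{X''}$.

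Complete $H_2H_1$ to a move, compose $\tau_0$ with it, and identify the bundles by $\lambda$. We may now assume that $\phi_0=\phi_1=\phi$ on the open disc bundle $D$ of radius $R+1$ over $X''$.

It remains to correct $u=\theta_1\theta_0^{-1}$, which is an orthogonal automorphism of $TY$ over $\phi(D)$. Along the zero section both $\theta_i$ are homotopic to $d\phi$, so $u$ is homotopic to the identity there. Since $D$ deformation retracts to the zero section, the same holds over $\phi(D)$. By polar decomposition there is a path $u_s$ of orthogonal automorphisms with $u_0=1$ and $u_1=u$.

Choose a continuous $\kappa:Y\to[0,1]$, compactly supported in $\phi(D)$, that equals $1$ on the image of the closed disc bundle of radius $R$ over $\overline{X'}$. Put $\tilde u(y)=u_{\kappa(y)}(y)$ on $\phi(D)$ and $\tilde u=1$ elsewhere. Then $(0,\id_Y,\tilde u)$ is a move, and composing with it gives the required agreement.
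\end{proof}

\section{Fredholm Filtrations and Towers}

A \emph{Fredholm filtration} of a Fredholm manifold $M$ is an increasing sequence $(M_n)_{n\ge k}$ of topologically closed $n$-dimensional submanifolds with three properties. The normal bundles are trivial, the union is dense, and the inclusion $\varinjlim M_n\to M$ is a homotopy equivalence. Such filtrations exist by Mukherjea's theorem \cite{Mu1}; see \cite[Thm 3.3]{DT}. The filtration is \emph{augmented} by fixing total tubular neighborhoods $\phi_n:\nu M_n\to U_n\subset M_{n+1}$. We need only part of this structure.

\begin{dfn}
A \emph{tower} $\bX$ for a Hilbert manifold $M$ is a sequence of tubes $\tau_n:X_n\to X_{n+1}$, whose cores are closed embeddings and with $\dim X_n\to\infty$, together with a homotopy equivalence
\[
i:X_\infty=\varinjlim X_n\longrightarrow M.
\]
Its $C^*$-algebra is $\A(\bX)=\varinjlim(\A(X_n),\tau_{n*})$.
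\end{dfn}

We regard each $X_n$ as a subspace of $X_\infty$ and each $\A(X_n)$ as a subalgebra of $\A(\bX)$. By Lemma \ref{L:comp}, the inclusion $\A(X_n)\subset\A(X_m)$ is induced by a tube $\tau_{nm}$. A compact subset of $X_\infty$ lies in some $X_n$. Hence $i$ induces bijections
\begin{equation}\label{eq:compact}
\varinjlim\,[P,X_n]\cong[P,M],\qquad \varinjlim K_j^c(X_n)\cong K_j^c(M),
\end{equation}
where $P$ is any compact manifold with boundary and brackets denote homotopy classes.

\begin{examples}\label{E:towers}
(i) The connecting map of $\A(M,g,\F)$ in \cite[Sec.~4]{DT} has three factors. The first is the Thom homomorphism of $\nu M_n$. The second is the isomorphism given by the isometric factor of $d\phi_n$. The third is extension by zero. Their composite is $\tau_{n*}$ for the tube of Example \ref{E:tubes}(i). So $\F$ is a tower for $M$, and its algebra is $\A(M,g,\F)$.

(ii) If $X$ is a finite-dimensional manifold homotopy equivalent to $M$, the standard tubes $X\times\R^n\to X\times\R^{n+1}$ form a tower for $M$. Its algebra is $\A(\E)\gtimes\CC(X)$.

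(iii) The sequence $\R P^1\subset\R P^2\subset\cdots$ is not a Fredholm filtration \cite[Examples 3.4]{DT}. It is, however, a tower for the projective space of $\E$.
\end{examples}

\section{The $C^*$-algebra of a Hilbert Manifold}

We first show that the algebra of a tower depends only on the homotopy type. We then recover the homotopy type from the algebra. The following lemma provides both halves of the intertwining.

\begin{lem}\label{L:ext}
Let $\bX$ be a tower for $M$, let $W\subset X_n$ be open, and let $\sigma:W\to Y$ be a tube. Let $f:Y\to M$ be continuous with $fc_\sigma\simeq i|_W$. Let $A$ be a block of $\A(W)$, and $B$ a block of $\A(Y)$ containing $\sigma_*A$. Then for all large $n'$ there are an open set $W'\subset Y$, such that $B$ is a block of $\A(W')$, and a tube $\sigma':W'\to X_{n'}$ with
\[
ic_{\sigma'}\simeq f|_{W'}\qquad\text{and}\qquad\sigma'_*\sigma_*a=a\quad\text{for all }a\in A.
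\]
\end{lem}

\begin{proof}
Write $A=\A_{L,R}$, $B=\A_{L',R'}$ and $\sigma=(E,\phi,\theta)$. Choose a compact codimension zero submanifold $P\subset W$ with $L\subset\Int P$.

We first shrink $\sigma$. Let $\mu$ be a radial diffeomorphism of $E$ onto its open disc bundle of radius $R+2$ that is the identity for $|v|\le R+1$. Restricting $(E,\phi\circ\mu,\theta\circ\mu)$ over $\Int P$ gives a tube $\tilde\sigma$ with relatively compact image. It has the same core as $\sigma$, and $\tilde\sigma_*=\sigma_*$ on $A$. Choose a compact codimension zero submanifold $P'\subset Y$ whose interior $W'$ contains $L'$ and the closure of the image of $\tilde\sigma$.

By \eqref{eq:compact}, for large $n'$ there is a map $d:P'\to X_{n'}$ with $i\circ d\simeq f|_{P'}$. On $P$ we have $i\circ d\circ c_\sigma\simeq i$. By \eqref{eq:compact} again, after increasing $n'$ the map $d\circ c_\sigma|_P$ is homotopic in $X_{n'}$ to the inclusion. We may also assume that $\dim X_{n'}\ge2\dim Y+2$ and, by (D1), that $d$ is an embedding.

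Let $\rho:W'\to X_{n'}$ be a tube with core $d|_{W'}$. The tubes $\rho\tilde\sigma$ and $\tau_{nn'}|_{\Int P}$ have homotopic cores. Proposition \ref{P:unique} gives a move $\gamma$ of $X_{n'}$ with $\gamma_*\rho_*\tilde\sigma_*=(\tau_{nn'})_*$ on $A$. Take $\sigma'=\gamma\rho$.
\end{proof}

\begin{thm}\label{T:inter}
Let $(\bX,i)$ and $(\bY,i')$ be towers for $M$ and $N$, and let $h:M\to N$ be continuous. There is a graded isomorphism $\Phi$ of $\A(\bX)$ onto a closed ideal of $\A(\bY)$, which is all of $\A(\bY)$ if $h$ is a homotopy equivalence.

Moreover, there are open sets $W_k\subset X_{n_k}$, an increasing sequence of blocks $A_k$ of $\A(W_k)$ with dense union in $\A(\bX)$, and tubes $\sigma_k:W_k\to Y_{m_k}$ such that
\begin{equation}\label{eq:covers}
i'c_{\sigma_k}\simeq hi|_{W_k}
\end{equation}
and $\Phi=\sigma_{k*}$ on $A_k$.
\end{thm}

\begin{proof}
Choose a sequence $A^1,A^2,\dots$ of blocks of the algebras $\A(X_n)$ whose union is dense in $\A(\bX)$. Choose $B^1,B^2,\dots$ in the same way for $\bY$. We construct the data by induction, with $n_k$ and $m_k$ strictly increasing, with $A^k\subset A_k$, and with $m_k$ so large that $B^k$ lies in a block of $\A(Y_{m_k})$.

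To start, let $A_1=A^1$. Let $W_1$ be the interior of a compact codimension zero submanifold that is large enough to make $A_1$ a block of $\A(W_1)$. Then $\sigma_1$ exists by \eqref{eq:compact}, (D1) and (D2).

Suppose $\sigma_k=(E,\phi,\theta)$ has been constructed. We define an open set $O_k\subset Y_{m_k}$ containing its image, and a map $f_k:O_k\to M$, as follows.
\begin{itemize}
\item[(a)] If $h$ has a homotopy inverse $h'$, put $O_k=Y_{m_k}$ and $f_k=h'i'$.
\item[(b)] Otherwise put $O_k=\phi(E)$ and $f_k=ip\phi^{-1}$.
\end{itemize}
In both cases \eqref{eq:covers} gives
\[
f_kc_{\sigma_k}\simeq i|_{W_k},\qquad hf_k\simeq i'|_{O_k}.
\]
Let $B_k$ be a block of $\A(O_k)$ that contains $\sigma_{k*}A_k$ and, in case (a), also $B^k$.

Apply Lemma \ref{L:ext} to $\bX$, $\sigma_k$ and $f_k$. We obtain a tube $\sigma'_k:W'_k\to X_{n_{k+1}}$ with $ic_{\sigma'_k}\simeq f_k|_{W'_k}$ and
\begin{equation}\label{eq:back}
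\sigma'_{k*}\sigma_{k*}a=a\qquad(a\in A_k).
\end{equation}
Since $n_{k+1}$ can be taken as large as we like, we may choose a block $A_{k+1}$ of $\A(X_{n_{k+1}})$ that contains both $A^{k+1}$ and $\sigma'_{k*}B_k$.

On $W'_k$ we have $hic_{\sigma'_k}\simeq hf_k\simeq i'$. So Lemma \ref{L:ext} applies to $\bY$, $\sigma'_k$ and the map $hi:X_{n_{k+1}}\to N$. It gives $W_{k+1}$ and $\sigma_{k+1}$ satisfying \eqref{eq:covers} and
\begin{equation}\label{eq:forth}
(\sigma_{k+1})_*\sigma'_{k*}b=b\qquad(b\in B_k).
\end{equation}
This completes the induction.

By \eqref{eq:back} and \eqref{eq:forth} we have $A_k\subset A_{k+1}$ and $B_k\subset B_{k+1}$, and $(\sigma_{k+1})_*$ extends $\sigma_{k*}|_{A_k}$. These maps therefore define an isometric graded $*$-isomorphism $\bigcup A_k\to\bigcup B_k$. It extends to an isomorphism $\Phi$ of $\A(\bX)$ onto $J=\overline{\bigcup B_k}$. Each $B_k$ is an ideal of $\A(Y_{m_k})$ and $m_k\to\infty$, so $J$ is an ideal of $\A(\bY)$. In case (a) it contains every $B^k$, and so is the whole algebra.
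\end{proof}

\begin{prop}\label{P:prim}
Let $\bX$ be a tower for $M$. The primitive ideal space $Z$ of $\A(\bX)$ is locally compact and Hausdorff, and every primitive quotient is the CAR algebra. There is a weak homotopy equivalence $X_\infty\to Z$.
\end{prop}

\begin{proof}
Put $Z_n=X_n\times[0,\infty)$. The scalar sections form a central subalgebra $C_0(Z_n)\subset\A(X_n)$. On it, $\tau_{n*}$ is dual to the map $q_n:Z_{n+1}^+\to Z_n^+$ of one-point compactifications given by
\[
q_n(\phi_n(v),t)=\bigl(p(v),(t^2+|v|^2)^{1/2}\bigr),
\]
with all other points going to $\infty$. Let $Z=(\varprojlim Z_n^+)\setminus\{\infty\}$. Then $C_0(Z)=\varinjlim C_0(Z_n)$ is central in $\A(\bX)$ and contains an approximate unit.

For $z=(z_n)\in Z$ we have $z_n\ne\infty$ for large $n$. By \eqref{eq:push}, the evaluations at the points $z_n$ define a surjection $a\mapsto a(z)$ of $\A(\bX)$ onto $\varinjlim\Cliff(V_{z_n})$. The connecting maps here come from linear isometries, and $\dim V_{z_n}\to\infty$. So the limit is the CAR algebra, which is simple.

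An irreducible representation restricts on $C_0(Z)$ to evaluation at some $z$. On $\A(X_n)$ it then factors through evaluation at $z_n$, and so it factors through $a\mapsto a(z)$. Thus the primitive ideals correspond bijectively to the points of $Z$. For $a\in\A(X_n)$ the function $\|a(z)\|=\|a(z_n)\|$ is continuous on $Z$, and by density $\|a(z)\|$ is continuous for every $a$. The sets $\{z:a(z)\ne0\}$ generate the hull-kernel topology. They are open in $Z$ and include the cozero sets of $C_0(Z)$, so the two topologies agree.

The sets $Z^{(n)}=\{z:z_n\ne\infty\}$ form an increasing open cover of $Z$. Fix $n$, and let $F_l$ be the restriction to $X_n$ of the bundle of $\tau_{n+l-1}$. Iterating \eqref{eq:comp} gives open embeddings $\chi_l:F_1\oplus\dots\oplus F_l\to X_{n+l}$ with
\[
q_{n+l}\bigl(\chi_{l+1}(w_1,\dots,w_{l+1}),t\bigr)=\bigl(\chi_l(w_1,\dots,w_l),(t^2+|w_{l+1}|^2)^{1/2}\bigr).
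\]
Hence $Z^{(n)}$ is homeomorphic to the space
\[
\Bigl\{(x,r,w_1,w_2,\dots):x\in X_n,\ r\ge0,\ w_l\in(F_l)_x,\ \sum_l|w_l|^2\le r^2\Bigr\}
\]
with the product topology. Here $z_n=(x,r)$ and
\[
z_{n+l}=\Bigl(\chi_l(w_1,\dots,w_l),\bigl(r^2-|w_1|^2-\dots-|w_l|^2\bigr)^{1/2}\Bigr).
\]
Scaling $(r,w_1,w_2,\dots)$ to zero is a deformation retraction onto the subspace $r=0$. That subspace is the image of the embedding $s_n:X_n\to Z^{(n)}$ defined by $s_n(x)_m=(x,0)$ for $m\ge n$. So each $s_n$ is a homotopy equivalence, and $s_{n+1}$ extends $s_n$. Compact subsets of $X_\infty$ and of $Z$ lie in some $X_n$ and $Z^{(n)}$ respectively. It follows that the union of the $s_n$ is a weak homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Conditions (i) and (ii) are equivalent by \cite{BK,EE,Mo}. Theorem \ref{T:inter} and Example \ref{E:towers}(i) show that (ii) implies (iii), and (iii) clearly implies (iv). Morita equivalent algebras have homeomorphic primitive ideal spaces \cite[Ch.~3]{RW}. So by Proposition \ref{P:prim}, (iv) implies that $M$ and $N$ have the same weak homotopy type. Both have the homotopy type of a CW complex, and (ii) follows.
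\end{proof}

Applying Theorem \ref{T:inter} to a constant map, and to the tower of Example \ref{E:towers}(ii), gives the following. The first assertion is an analogue of the open embedding theorem of \cite{EE}.

\begin{cor}
For every Hilbert manifold $M$, the algebra $\A(M)$ is isomorphic to an ideal of the Higson--Kasparov--Trout algebra $\A(\E)$. If $M$ is homotopy equivalent to a finite-dimensional manifold $X$, then $\A(M)\cong\A(\E)\gtimes\CC(X)$. In particular the unit sphere $S_\E$ has $\A(S_\E)\cong\A(\E)$.
\end{cor}

\section{$K$-theory, Spin$^c$ Structures and Poincar\'e Duality}

Throughout, $K$-theory of a locally compact space has compact supports, and $K_j^c(M)$ is the direct limit of the $K$-homology groups of the compact subsets of $M$.

\subsection{Duality in finite dimensions}

The isomorphism in the next proposition is a form of the well-known duality for $\CC(X)$; compare \cite{Kas}. We need it to be natural for tubes, so we derive it from two published results.

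The first is Trout's Thom isomorphism theorem (\cite[Thm 2.14]{Tr}, restated as \cite[Thm 5.16]{DT}): for a finite rank Euclidean bundle $E\to X$, the map $\Psi_p:\A(X)\to\A(E)$ is an isomorphism on $K$-theory. A tube with image $W$ induces $\Psi_p$ followed by a $*$-isomorphism $\A(E)\cong\A(W)$. It therefore induces an isomorphism $K_*(\A(X))\cong K_*(\A(W))$.

The second is classical Poincar\'e duality $K^j(W)\cong K^c_j(W)$ for open sets $W\subset\R^{2d}$ \cite[Ch.~14]{Sw}. It is natural for open inclusions and for orientation-preserving diffeomorphisms of $\R^{2d}$. Up to a sign depending only on $d$, it takes the Bott map $K^j(W)\to K^j(W\times\R^2)$ to the map induced by $W\subset W\times\R^2$.

\begin{prop}\label{P:fd}
For all finite-dimensional Riemannian manifolds $X$ there are isomorphisms $\Delta_X:K_{j+1}(\A(X))\to K_j^c(X)$ such that $\Delta_Y\tau_*=(c_\tau)_*\Delta_X$ for every tube $\tau:X\to Y$.
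\end{prop}

\begin{proof}
The grading of $\Cliff(\R^{2d})$ is inner. So, as an ungraded algebra, $D_d=\SSS\gtimes\Cliff(\R^{2d})$ is $C_0(\R)\otimes M_{2^d}(\C)$. For $W\subset\R^{2d}$ open we have $\A(W)=D_d\otimes C_0(W)$, and classical duality gives an isomorphism
\[
\delta_W:K_{j+1}(\A(W))\cong K^j(W)\cong K_j^c(W).
\]
We claim that, after a choice of sign for each $d$, these maps are natural for
\begin{itemize}
\item[(a)] open inclusions;
\item[(b)] the standard tubes $W\to W\times\R^2$;
\item[(c)] the restrictions $W\to\phi(W)$ of moves $(0,\phi,\theta)$ of $\R^{2d}$.
\end{itemize}
Part (a) is clear. In (b) the homomorphism is $b\otimes\id_{C_0(W)}$ for a fixed $b:D_d\to D_{d+1}\otimes C_0(\R^2)$. The Thom isomorphism for $W=\R^{2d}$ shows that $b$ is an isomorphism on $K$-theory. Its class in $KK(C_0(\R),C_0(\R^3))\cong\Z$ is therefore the Bott class up to sign, and we fix the signs inductively. In (c), $\theta$ is a map $\R^{2d}\to SO(2d)$, and so is homotopic to the constant map $1$. The homomorphism is then homotopic to $\id\otimes(\phi^{-1})^*$, and $\phi$ preserves orientation. This proves the claim.

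For general $X$, choose a tube $\alpha=(E,\phi,\theta):X\to\R^{2d}$. Let $W_\alpha$ be its image and put $\pi_\alpha=p\phi^{-1}:W_\alpha\to X$. Then
\[
\Delta^\alpha=(\pi_\alpha)_*\,\delta_{W_\alpha}\,\alpha_*
\]
is an isomorphism. By (b) and (c), it is unchanged when $\alpha$ is composed with a standard tube or with a move.

We show that $\Delta^\alpha$ is independent of $\alpha$. Given $\alpha_0$ and $\alpha_1$, we may assume that they have the same target, with $2d\ge2\dim X+2$. A class $y\in K_{j+1}(\A(X))$ comes from some block $\A_{L,R}$. By Proposition \ref{P:unique} we may assume that $\alpha_0$ and $\alpha_1$ agree over $(X',R+1)$, for an open set $X'\supset L$. Let $O$ be the common image of the corresponding open disc bundle. The two tubes induce the same homomorphism $\A_{L,R}\to\A(O)$, and $\pi_{\alpha_0}=\pi_{\alpha_1}$ on $O$. Now (a) gives $\Delta^{\alpha_0}y=\Delta^{\alpha_1}y$. We write $\Delta_X$ for this common isomorphism.

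Finally, let $\tau:X\to Y$ and $\alpha:Y\to\R^{2d}$ be tubes. Then $W_{\alpha\tau}\subset W_\alpha$, and $\pi_\alpha\simeq c_\tau\pi_{\alpha\tau}$ on $W_{\alpha\tau}$. By (a) we get $\Delta^\alpha\tau_*=(c_\tau)_*\Delta^{\alpha\tau}$.
\end{proof}

\subsection{The $K$-theory of $\A(M)$}

\begin{proof}[Proof of Theorem \ref{T:PD}]
Let $\bX$ be any tower for $M$. By continuity of $K$-theory, Proposition \ref{P:fd} and \eqref{eq:compact}, we have
\[
K_{j+1}(\A(\bX))=\varinjlim K_{j+1}(\A(X_n))\cong\varinjlim K_j^c(X_n)\cong K^c_j(M).
\]
This defines $\Delta_M$. Let $\Phi$ be given by Theorem \ref{T:inter}. Any class in $K_{j+1}(\A(\bX))$ comes from some $A_k$. Let $y$ be the image in $K_{j+1}(\A(W_k))$ of such a preimage. Naturality for $\sigma_k$ and for the inclusion $W_k\subset X_{n_k}$, together with \eqref{eq:covers}, gives
\[
\Delta_N(\sigma_{k*}y)=(i'c_{\sigma_k})_*\Delta_{W_k}y=(hi)_*\Delta_{W_k}y=h_*\Delta_My.
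\]
Since $\Phi=\sigma_{k*}$ on $A_k$, this proves that $\Delta_N\Phi_*=h_*\Delta_M$.
\end{proof}

\subsection{Topological $K$-theory and spin$^c$ structures}

Let $\F$ be a Fredholm filtration of $M$. Fix the trivializations of the normal line bundles that define the Gysin maps in $K^{\infty-j}(M,\F)=\varinjlim K^{n-j}(M_n)$. They give isomorphisms $TM_{n+1}|_{M_n}\cong TM_n\oplus\R$. These glue the virtual bundles $TM_n-n$ into a stable bundle $\xi$ of rank zero over the mapping telescope, and hence over $M$.

Put $w_l(\F)=w_l(\xi)$ and $W_3(\F)=\beta w_2(\F)\in H^3(M;\Z)$, where $\beta$ is the Bockstein. Since $H^*(M;\Z_2)=\varprojlim H^*(M_n;\Z_2)$, these classes are determined by the classes $w_l(M_n)$. When the normal bundles of the $M_n$ in $M$ are trivial as Fredholm bundles, as in \cite[Cor 5.9]{DT}, they are the characteristic classes of the Fredholm structure. A $\Spin_q$-structure then forces $w_1=w_2=0$.

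Let $\pt\in K^{\infty-0}(M,\F)$ be the Gysin image of a point. It is well defined up to sign. The following theorem is obtained by applying classical duality and orientation theory in the limit.

\begin{thm}\label{T:spinc}
We have $K^{\infty-j}(M,\F)\cong K_j(M^{-\xi})$, the $K$-homology of the Thom spectrum of $-\xi$. Up to isomorphism these groups depend only on $M$, $w_1(\F)$ and $w_2(\F)$. The following are equivalent:
\begin{itemize}
\item[(i)] $w_1(\F)=0$ and $W_3(\F)=0$, that is, $\xi$ has a spin$^c$ structure;
\item[(ii)] there are isomorphisms $K^{\infty-j}(M,\F)\cong K_j^c(M)$, $j=0,1$, taking $\pt$ to the class of a point;
\item[(iii)] some homomorphism $K^{\infty-0}(M,\F)\to\Z$ takes $\pt$ to $1$.
\end{itemize}
\end{thm}

\begin{proof}
Apply Atiyah duality \cite{At} to an exhaustion of $M_n$ by compact manifolds with boundary. This gives $K^{n-j}(M_n)\cong K_j(M_n^{\,n-TM_n})$. The Gysin map is induced by the Pontryagin--Thom collapse, which is dual to the inclusion of Thom spectra. In the limit we obtain $K^{\infty-j}(M,\F)\cong K_j(T)$, where $T=M^{-\xi}$. The class $\pt$ corresponds to the inclusion $S^0\to T$ of a fiber.

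If $\xi-\xi'$ is spin$^c$, the Thom class of \cite{ABS} gives an isomorphism $K_j(M^{-\xi})\cong K_j(M^{-\xi'})$ that preserves the class of a fiber. This applies when $\xi$ and $\xi'$ have the same $w_1$ and $w_2$, since $\xi-\xi'$ is then spin. Taking $\xi'=0$ shows that (i) implies (ii). The map from $M$ to a point shows that (ii) implies (iii).

Assume (iii). By the universal coefficient theorem of Anderson and Yosimura \cite{Yo}, the map $K^0(T)\to\operatorname{Hom}(K_0(T),\Z)$ is onto for every CW spectrum $T$. So some $u\in K^0(T)$ restricts to a generator on the fiber. Since $T$ is connective, $u$ lifts to connective $K$-theory $ku$. Its image $U\in H^0(T;\Z)$ again restricts to a generator. Hence $w_1(\xi)=0$ and $U$ is a Thom class. The first $k$-invariant of $ku$ is $\beta Sq^2$, so
\[
0=\beta Sq^2U=\beta\bigl(w_2(-\xi)\,U\bigr)=W_3(\xi)\,U.
\]
The Thom isomorphism in cohomology gives $W_3(\xi)=0$.
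\end{proof}

Theorems \ref{T:PD} and \ref{T:spinc} together show that all of \eqref{eq:DT} holds in the spin$^c$ case. Otherwise the first isomorphism can fail even abstractly.

\begin{examples}
Let $M=X\times\E$, filtered by the submanifolds $X\times\R^n$.

(i) If $X$ is the open M\"obius band, then $K^{\infty-j}(M,\F)\cong\widetilde K^{-j}(\R P^2)$. This is $\Z_2$ for $j=0$ and $0$ for $j=1$. Both $K$-groups of $\A(M)$ are $\Z$.

(ii) Let $X$ be $SU(3)/SO(3)$ with a point removed. It is simply connected, $W_3(X)\ne0$, and its only nonzero reduced homology group is $H_2(X)=\Z_2$. The Atiyah--Hirzebruch spectral sequence exhibits $K^{\infty-0}(M,\F)$ as an extension of $\Z_2$ by $\Z\pt$. By Theorem \ref{T:spinc} the extension does not split, so the group is $\Z$. On the other hand $K_1(\A(M))\cong K_0^c(X)\cong\Z\oplus\Z_2$.
\end{examples}

\section{The Intrinsic Algebra of Hyperbolic Space}\label{S:hyp}

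Let $\HH=(0,\infty)\times\E$, with metric $z^{-2}(dz^2+|dy|^2)$, be infinite-dimensional real hyperbolic space. Let $\Pi$ be the $C^*$-algebra of all bounded sections on $\HH\times[0,\infty)$ whose value at $(x,t)$ lies in $\Cliff(\R\,te\oplus T_x\HH)$. For $x_0\in\HH$ put
\[
C_{x_0}(x,t)=te-\log_x(x_0).
\]
The algebra of Gong, Wu and Yu \cite[Sec.~5]{GWY} is the $C^*$-subalgebra $\B\subset\Pi$ generated by the sections $f(C_{x_0})$, for $f\in\SSS$ and $x_0\in\HH$. Its Bott map $\SSS\to\B$ is $f\mapsto f(C_{x_0})$.

Such algebras are not expected to be direct limits of the algebras of finite-dimensional convex subspaces; see \cite[Remark 7.7]{GWY} and the introduction of \cite{GWWY}. For $\HH$ the discrepancy is exactly one extra factor of $\SSS$.

\begin{thm}
There is an isomorphism $\B\cong\SSS\gtimes\A(\E)$. Consequently $K_0(\B)=0$ and $K_1(\B)\cong\Z^2$. The Bott map is not surjective on $K$-theory, and $K_1(\B)\not\cong K^c_0(\HH)=\Z$.
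\end{thm}

\begin{proof}
Let $E_n$ be the span of the first $n$ vectors of an orthonormal basis $(e_n)$ of $\E$. Then $\HH_n=(0,\infty)\times E_n$ is totally geodesic. By rescaling, identify each $T_x\HH$ isometrically with $\R\oplus\E$.

\emph{Step 1: a model.} Put $B_n=\SSS\gtimes\A(\HH_n)$. Apply \eqref{eq:sections} with a second auxiliary unit vector $e'$. Then $B_n$ consists of the continuous sections vanishing at infinity on $P_n=\HH_n\times[0,\infty)^2$ whose value at $((z,y),\rho,t)$ lies in the Clifford algebra of
\[
V=\R\,te\oplus\R\,\rho e'\oplus\R\oplus E_n.
\]
Write a point of $\HH$ as $(z,y+y')$, with $y\in E_n$ and $y'\perp E_n$. Evaluating at $((z,y),|y'|,t)$ and sending $|y'|e'$ to $y'$ embeds $B_n$ in $\Pi$. By \eqref{eq:push} we have $B_n\subset B_{n+1}$, and the inclusion is $\id_\SSS$ tensored with the homomorphism of the standard tube $(0,\infty)\times E_n\to(0,\infty)\times E_{n+1}$. Hence
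\[
\overline{\textstyle\bigcup B_n}\cong\SSS\gtimes\A(\R\oplus\E)\cong\SSS\gtimes\A(\E).
\]

\emph{Step 2: the sections $f(C_{x_0})$ with $x_0\in\HH_n$ generate $B_n$.} Identify $((z,y),\rho)$ with the point $x=(z,y+\rho e_{n+1})$ in a closed half-space of $\HH_{n+1}$ bounded by $\HH_n$. Then $V=\R\,te\oplus T_x\HH_{n+1}$ if $\rho>0$, and $V=\R\,te\oplus T_x\HH_n$ if $\rho=0$. For $x_0\in\HH_n$ the field $C_{x_0}$ is equivariant under the orthogonal group of $E_n^\perp$. On $P_n$ it is continuous, takes values in $V$, and has proper norm. So $f(C_{x_0})\in B_n$.

Let $\bar x$ be the point of $\HH_n$ nearest to $x$. Put $r=d(x,\bar x)$, $s=d(\bar x,x_0)$ and $\ell=d(x,x_0)$. The pair $(\bar x,r)$ determines $x$, and $\cosh\ell=\cosh r\cosh s$. As a function of $x_0\in\HH_n$, the quantity $|C_{x_0}(x,t)|^2=\ell^2+t^2$ has its unique minimum at $\bar x$, and there
\[
\ell^2+t^2=r^2+t^2+(r\coth r)\,s^2+O(s^4).
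\]
Here $r\coth r$ is read as $1$ at $r=0$. Since $r\coth r$ is strictly increasing, this function of $x_0$ determines $\bar x$, $r$ and $t$. So the scalar sections $f(C_{x_0})$, with $f$ even, separate the points of $P_n$. By the Stone--Weierstrass theorem they generate $C_0(P_n)$.

Next we show that the vectors $C_{x_0}(x,t)$ span $V$. This is clear if $r=0$. If $r>0$, let $\nu$ be the gradient of $r$ at $x$. The vector $-\log_x(x_0)$ is the gradient of $\ell^2/2$, so
\[
C_{x_0}(x,t)=te+(\tanh r)(\ell\coth\ell)\,\nu+w,\qquad w\perp\nu.
\]
As $x_0$ varies, $w$ takes every direction in $\nu^\perp\subset T_x\HH_{n+1}$. Reflecting $x_0$ through $\bar x$ changes the sign of $w$ and fixes the other terms. So the span contains $\nu^\perp$ and every $te+(\tanh r)(\ell\coth\ell)\nu$. Since $\ell\coth\ell$ is not constant, it contains $te$ and $\nu$ as well.

For odd $f$, the value of $f(C_{x_0})$ is a multiple of $C_{x_0}$. Thus the algebra generated contains $C_0(P_n)$ and maps onto every fiber $\Cliff(V)$. A partition of unity shows that it equals $B_n$.

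\emph{Step 3: conclusion.} Each $\log_x$ is $1$-Lipschitz, so $x_0\mapsto f(C_{x_0})$ is norm continuous. Since $\bigcup\HH_n$ is dense in $\HH$, Steps 1 and 2 give $\B\cong\SSS\gtimes\A(\E)$.

Evaluation at $0$ gives a graded extension $0\to\CC(\R)\to\SSS\to\C\to0$. Tensor it with $\A(\E)$, and use $\CC(\R)\gtimes\A(\E)\cong\A(\R\oplus\E)\cong\A(\E)$. We obtain an extension
\[
0\to\A(\E)\to\B\to\A(\E)\to0.
\]
By \cite{HKT}, or by Theorem \ref{T:PD}, $K_0(\A(\E))=0$ and $K_1(\A(\E))=\Z$. The six-term sequence gives $K_0(\B)=0$ and $K_1(\B)\cong\Z^2$. Since $K_1(\SSS)=\Z$, the Bott map is not onto.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) \textbf{11} (1961), 291--310.

\bibitem{ABS} M. F. Atiyah, R. Bott and A. Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem{BK} D. Burghelea and N. H. Kuiper, \emph{Hilbert manifolds}, Ann. of Math. (2) \textbf{90} (1969), 379--417.

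\bibitem{DT} D. Dumitra\c scu and J. Trout, \emph{On $C^*$-algebras and $K$-theory for infinite-dimensional Fredholm manifolds}, arXiv:math/0411495.

\bibitem{EE} J. Eells and K. D. Elworthy, \emph{Open embeddings of certain Banach manifolds}, Ann. of Math. (2) \textbf{91} (1970), 465--485.

\bibitem{El} G. A. Elliott, \emph{On the classification of $C^*$-algebras of real rank zero}, J. Reine Angew. Math. \textbf{443} (1993), 179--219.

\bibitem{GWY} S. Gong, J. Wu and G. Yu, \emph{The Novikov conjecture, the group of volume preserving diffeomorphisms and Hilbert-Hadamard spaces}, Geom. Funct. Anal. \textbf{31} (2021), 206--267; arXiv:1811.02086.

\bibitem{GWWY} L. Guo, Q. Wang, J. Wu and G. Yu, \emph{Hilbert-Hadamard spaces and the equivariant coarse Novikov conjecture}, arXiv:2411.18538.

\bibitem{HKT} N. Higson, G. Kasparov and J. Trout, \emph{A Bott periodicity theorem for infinite dimensional Euclidean space}, Adv. Math. \textbf{135} (1998), 1--40.

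\bibitem{Hi} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{Kas} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{Mo} N. Moulis, \emph{Sur les vari\'et\'es hilbertiennes et les fonctions non d\'eg\'en\'er\'ees}, Indag. Math. \textbf{30} (1968), 497--511.

\bibitem{Mu1} K. K. Mukherjea, \emph{The homotopy type of Fredholm manifolds}, Trans. Amer. Math. Soc. \textbf{149} (1970), 653--663.

\bibitem{Mu2} K. K. Mukherjea, \emph{Cohomology theory for Banach manifolds}, J. Math. Mech. \textbf{19} (1970), 731--744.

\bibitem{RW} I. Raeburn and D. P. Williams, \emph{Morita Equivalence and Continuous-Trace $C^*$-Algebras}, Amer. Math. Soc., 1998.

\bibitem{Sw} R. M. Switzer, \emph{Algebraic Topology: Homotopy and Homology}, Springer, 1975.

\bibitem{Ta} D. Takata, \emph{Geometric $K$-homology and operator $K$-theory for Hilbert manifolds}, arXiv:2608.26560.

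\bibitem{Tr} J. Trout, \emph{A Thom isomorphism for infinite rank Euclidean bundles}, Homology Homotopy Appl. \textbf{5} (2003), 121--159.

\bibitem{Wh} H. Whitney, \emph{Differentiable manifolds}, Ann. of Math. (2) \textbf{37} (1936), 645--680.

\bibitem{Yo} Z. Yosimura, \emph{Universal coefficient sequences for cohomology theories of CW-spectra}, Osaka J. Math. \textbf{12} (1975), 305--323.

\end{thebibliography}

\end{document}
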